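# Screening length in plasma winds from the equation of state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the equation of state of a holographic plasma determines the screening length $L_s$ of a moving quark-antiquark pair up to an explicitly bounded factor. Let $T_\gamma$ be the temperature at which the enthalpy density would be $\gamma^2$ times its actual value. For a broad class of Einstein-scalar theories we prove that $4\pi T_\gamma L_s$ equals its conformal value, with a relative error of first order in the nonconformality. The bound is uniform in the velocity, the dipole angle and the temperature, and no power-law behavior is assumed. The ultra-relativistic scaling exponent is therefore the high-temperature mean of $c_s^2/(1+c_s^2)$. This proves the relation conjectured by Cáceres, Natsuume and Okamura when the speed of sound is taken at infinite temperature. The relation fails when it is taken at the temperature of the plasma.

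## 1. Introduction

Quarkonia in heavy ion collisions move relative to the quark-gluon plasma, so their suppression depends on how screening changes with velocity. Liu, Rajagopal and Wiedemann studied this with a string hanging in a boosted black brane [1] (see also [2]). For the $\mathcal N=4$ plasma they found $L_s\sim(1-v^2)^{1/4}/T$ and interpreted the scaling in terms of the boosted energy density.

Cáceres, Natsuume and Okamura [3] extended the analysis to metrics with power-law fall-off. They obtained $L_s\propto(1-v^2)^\nu$ as $v\to1$, with $\nu=1/d$ for conformal theories in $d$ dimensions and $\nu<1/d$ in two non-conformal examples. These examples led them to conjecture that
$$4\nu=1-\tfrac34(1-3c_s^2)+\cdots \tag{1.1}$$
for theories with one deformation parameter. Natsuume and Okamura [4] derived the nonlinear form $\nu=c_s^2/(1+c_s^2)$ by a scaling argument, which requires all thermodynamic quantities to be pure powers of $T$. They left the general case open. Other non-conformal plasmas have been examined model by model [5–7]. In particular, Ref. [5] found that an infrared deformation drops out of $L_s$ as $v\to1$.

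In this paper we replace the scaling law by a formula valid at every velocity. Let $w=Ts$ be the enthalpy density, write the equation of state as $T(w)$, and define
$$T_\gamma:=T(\gamma^2w),\qquad \gamma=(1-v^2)^{-1/2}.$$
Our results are the following.

1. For the theories specified in Sec. 2.2,
$$L_s=\frac{\ell_d(v,\theta)}{4\pi T_\gamma}\;e^{\mathcal R}. \tag{1.2}$$
Here $\theta$ is the angle between dipole and wind, and $\ell_d$ is the bounded function obtained in the conformal theory. The remainder $\mathcal R$ has an explicit bound which is independent of $T$, $v$ and $\theta$ and vanishes in the conformal limit.

2. If the theory becomes conformal in the ultraviolet, even logarithmically slowly, then $\mathcal R\to0$ as $v\to1$.

3. The exponent is $\nu=\lim_{w\to\infty}\ln T/\ln w$, and it never exceeds $1/d$. Equation (1.1) holds with $c_s$ evaluated at infinite temperature.

4. Equation (1.1) does not hold for the local slope of $L_s(v)$ either. For a relevant deformation, we compute the coefficient that replaces $3/4$.

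The idea is to compare two black branes. The string probes the first one down to the surface where the local speed of light equals $v$. We show that this surface has nearly the same area as the horizon of a second brane, at temperature $T_\gamma$.

Section 2 gives the setup and states the theorem. Section 3 reduces $L_s$ to a local geometric length, and Sec. 4 relates that length to $T_\gamma$. Section 5 treats examples and the speed of sound. We close with a discussion in Sec. 6.

## 2. General setup

### 2.1 Equations of motion

Let $d\ge2$ and $n=d-1$. We consider
$$S=\frac1{16\pi G}\int d^{d+1}x\sqrt{-g_E}\,\Big[R-n\,G_{IJ}\,\partial\phi^I\!\cdot\partial\phi^J+n\,e^{2W(\phi)}\Big],$$
with any number of scalars. Norms, gradients and the covariant derivative $D$ refer to the field-space metric $G_{IJ}$. The black branes are
$$ds_E^2=\frac1{a(z)^2}\Big[-f\,dt^2+d\vec x^{\,2}+\frac{dz^2}{f}\Big],\qquad f=1-h .$$
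They have a regular horizon at $h=1$, and $a,h\to0$ at the boundary. The field equations are
$$h'=Ca^n,\quad a''=a|\phi'|^2,\quad \Big(\frac{fa'}{a^d}\Big)'=-\frac{e^{2W}}{a^{d+1}},\quad D_z\Big(\frac{f\phi'}{a^n}\Big)=-\frac{e^{2W}\nabla W}{a^{d+1}}, \tag{2.1}$$
where $C>0$ is a constant.

The string metric is obtained by replacing $a^{-2}$ with a function $g(z)$, which includes the dilaton factor. Let the wind blow along $x_3$, place the dipole in the $(x_1,x_3)$-plane, and put $k:=1-\gamma^2h$. The Nambu-Goto equations have the first integrals [3]
$$\frac{dx_1}{dz}=\frac{q}{\sqrt{\mathcal F}},\qquad \frac{dx_3}{dz}=\frac{p\,k}{f\sqrt{\mathcal F}},\qquad \mathcal F=k(g^2f-p^2)-q^2f .$$
The string turns where $\mathcal F=0$. Marking this point by a subscript $c$, we write
$$q=g_c\sqrt{k_c}\,\sin\alpha,\qquad p=g_c\sqrt{f_c}\,\cos\alpha,\qquad \chi:=\gamma^2h_c\in(0,1),$$
with $0\le\alpha\le\pi/2$. We also define
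$$\tau=\ln\frac{h_c}{h},\qquad \zeta=\frac{h}{h'},\qquad \Lambda=\ln\frac g{g_c},\qquad m=\frac{k_c}{k}\sin^2\alpha+\frac{f_c}{f}\cos^2\alpha\le1 .$$
The half-separations $(x_1,x_3)=\frac L2(\sin\theta,\cos\theta)$ are then
$$x_1=\sin\alpha\int_0^\infty\!\sqrt{\frac{k_c}{kf}}\,\frac{\zeta\,d\tau}{\sqrt{e^{2\Lambda}-m}},\qquad x_3=\cos\alpha\int_0^\infty\!\sqrt{\frac{f_ck}{f^3}}\,\frac{\zeta\,d\tau}{\sqrt{e^{2\Lambda}-m}}. \tag{2.2}$$
Since $k=1-\chi e^{-\tau}$ and $f=1-\gamma^{-2}\chi e^{-\tau}$, the background enters only through $\zeta$ and $\Lambda$.

As in [1,3], $L_s$ is the supremum of $L$ at fixed $\theta$. For $q=0$ there are also cusped strings reaching $k=0$. Their $x_3$ increases with $p$, so by Fatou's lemma it does not exceed the limit $\chi\to1$ of (2.2). They do not affect $L_s$.

### 2.2 AdS/CFT dictionary and the main theorem

The thermodynamic quantities are
$$T=\frac{Ca_h^n}{4\pi},\qquad s=\frac1{4Ga_h^n},\qquad w=\frac{C}{16\pi G},\qquad c_s^2=\frac{d\ln T}{d\ln s}. \tag{2.3}$$
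To compare different branes we use the radial coordinate
$$\rho:=fa'/a^d .$$
It runs from $0$ at the horizon to $\infty$ at the boundary (Sec. 4.1).

By a *plasma* we mean a smooth family of branes $\phi(\rho;C)$, $C_0<C<\infty$, with the couplings of the dual theory held fixed. Fixed couplings means that $\xi:=\partial_C\phi$ is normalizable:
$$\int_0^\infty\big(|\xi|^2+\rho^2|D_\rho\xi|^2\big)\,d\rho<\infty . \tag{2.4}$$
This is the usual boundary condition. Near an AdS boundary $\rho\propto a^{-d}$, so for an operator of dimension $\Delta>d/2$ it allows a change of expectation value, $\xi\sim\rho^{-\Delta/d}$. It forbids a change of source, $\xi\sim\rho^{\Delta/d-1}$.

We assume three conditions along the solutions.

**(i) Slope.** $|\nabla W|^2\le\delta<1$. We write $d_*:=d-\delta$ and $A_0:=(d+\delta)/d_*^2$.

**(ii) Mass.** The Hessian of $W$ is bounded above by $\mu\ge0$, the sectional curvature of $G_{IJ}$ is bounded above by $\mathcal K\ge0$, and
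$$\beta:=4A_0\big(\mu+\mathcal K\delta/d_*\big)<1 .$$

**(iii) String frame.** $\sigma:=-d\ln g/d\ln a$ lies in $[2e^{-\kappa},2e^{\kappa}]$ for some $\kappa\ge0$.

For an exponential potential, (i) is the condition $c_s^2>0$. As $\delta\to0$, (ii) becomes the strict Breitenlohner-Freedman bound, and it allows arbitrarily heavy fields. A constant dilaton factor gives $\kappa=0$. Neither $\delta$ nor $\kappa$ has to be small.

Let $\ell_d(v,\theta)$ be the value of $4\pi T\gamma^{2/d}L_s$ for the Schwarzschild-AdS brane, $\mathrm{SAdS}_{d+1}$.

**Theorem.** *We have $d/5\le\ell_d\le3d$. Under (i)–(iii), Eq. (1.2) holds for all temperatures, velocities and angles, with*
$$|\mathcal R|\le2\kappa+5\ln\frac1{1-\delta}+\frac{6\,\delta}{d\,(1-\beta)} . \tag{2.5}$$
*Suppose in addition that $|\nabla W|\to0$ as $C+\rho\to\infty$, and that $\sigma\to2$ at the boundary. Then $\mathcal R\to0$ as $v\to1$ at fixed temperature, uniformly in $\theta$.*

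## 3. The screening length as a local scale

We first need a way to compare strings at a fixed angle. Put $E_k=e^{2\Lambda}-k_c/k$ and $E_f=e^{2\Lambda}-f_c/f$, both positive. The two integrands in (2.2) depend on $\alpha$ only through
$$(E_k+E_f\cot^2\alpha)^{-1/2}\qquad\text{and}\qquad(E_f+E_k\tan^2\alpha)^{-1/2}. \tag{3.1}$$
As $\alpha$ grows, $x_1$ therefore increases from zero and $x_3$ decreases to zero. Each pair $(\chi,\theta)$ gives exactly one string, with separation $L(\chi,\theta)$.

**Comparison rule.** *Fix $v$ and $\chi$. If two backgrounds satisfy $x_i\le c\,\tilde x_i$ for $i=1,3$ and all $\alpha$, then $L(\chi,\theta)\le c\,\tilde L(\chi,\theta)$ for all $\theta$.*

To see this, let $\alpha$ and $\tilde\alpha$ produce the same $\theta\in(0,\pi/2)$. If $\alpha\le\tilde\alpha$, then $x_1(\alpha)\le c\,\tilde x_1(\tilde\alpha)$. Otherwise $x_3(\alpha)\le c\,\tilde x_3(\tilde\alpha)$. Either inequality gives the claim. At $\theta=0$ or $\pi/2$ one has $\alpha=\tilde\alpha$.

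### 3.1 An example: $\mathrm{SAdS}_{d+1}$

A subscript $v$ will denote evaluation at $h=\gamma^{-2}$. For $r>0$, let $I_1(r)$ and $I_3(r)$ be the expressions (2.2) with
$$\zeta=e^{-r\tau/d},\qquad\Lambda=2r\tau/d ,$$
and let $\hat L(\chi,\theta)$ be the separation they give at $r=1$. The SAdS brane has $\zeta=\zeta_v(\gamma^2h)^{1/d}$, $g\propto h^{-2/d}$ and $1/\zeta_v=4\pi T\gamma^{2/d}$. Hence
$$\ell_d=\sup_\chi\,\chi^{1/d}\hat L(\chi,\theta).$$

For an upper bound, set $c_0=\min(1,4/d)$. At $r=1$,
$$kE_k=e^{4\tau/d}\big[(1-\chi)(1-e^{-4\tau/d})+\chi(1-e^{-\tau})\big]\ge e^{4\tau/d}(1-e^{-c_0\tau}).$$
The same bound holds for $fE_f$, with $h_c$ in place of $\chi$. We drop the $\alpha$-dependent terms in (3.1) and use $k_c\le f$ and $f_ck\le f^2$. This gives
$$I_i(1)\le\int_0^\infty\frac{e^{-3\tau/d}\,d\tau}{\sqrt{1-e^{-c_0\tau}}}\le\int_0^\infty e^{-3\tau/d}\Big(1+\frac1{\sqrt{c_0\tau}}\Big)d\tau\le\frac d3\Big(1+\sqrt{\frac{3\pi}2}\Big).$$
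Thus $\hat L=2\sqrt{I_1^2+I_3^2}\le3d$.

For a lower bound, take $\chi=1/2$, so that $k,f\in[\frac12,1]$. Dropping $m$ gives $I_1\ge\frac d6\sin\alpha$ and $I_3\ge\frac d6\cos\alpha$, and so $\ell_d\ge2^{-1/d}d/3$. In summary,
$$d/5\le\ell_d\le3d,\qquad \hat L\le15\,\ell_d<e^3\ell_d . \tag{3.2}$$

We also need the dependence on $r$. Let $\langle\cdot\rangle$ be the average weighted by the integrand of $I_i(r)$. Using $x/(1-e^{-x})\le1+x$,
$$0\le-r\,\partial_r\ln I_i=\Big\langle\frac{r\tau}d+\frac{2r\tau/d}{1-me^{-4r\tau/d}}\Big\rangle\le\frac{3r}{d}\langle\tau\rangle+\frac12 .$$
The functions $k$, $f$ and $1-me^{-4r\tau/d}$ increase with $\tau$, while $k/\tau$ decreases because $k$ is positive and concave. Each weight is therefore $\tau^{1/2}e^{-3r\tau/d}$ times a decreasing function. A decreasing factor can only lower the mean of $\tau$, so $\langle\tau\rangle\le d/(2r)$. We conclude that
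$$0\le-r\,\partial_r\ln I_i\le2 . \tag{3.3}$$

### 3.2 General backgrounds

**Proposition 1.** *Let $e^{-\omega}\le1-\delta$, and suppose that in the region $h\le\gamma^{-2}$*
$$\frac{1-\delta}{d}\le\frac{d\ln\zeta}{d\ln h}\le\frac1d,\qquad \frac2d\,e^{-\omega}\le-\frac{d\ln g}{d\ln h}\le\frac2d\,e^{\omega}. \tag{3.4}$$
*Then, for every $\theta$,*
$$-2\omega\le\ln\frac{L_s}{\ell_d\,\zeta_v}\le2\omega+3\delta .$$

*Proof.* Integrating (3.4) gives
$$(\chi e^{-\tau})^{1/d}\le\frac\zeta{\zeta_v}\le(\chi e^{-\tau})^{(1-\delta)/d},\qquad \frac{2\tau}{d}e^{-\omega}\le\Lambda\le\frac{2\tau}{d}e^{\omega}.$$
The integrals (2.2) increase with $\zeta$ and decrease with $\Lambda$, so
$$\chi^{1/d}I_i(e^{\omega})\le x_i/\zeta_v\le\chi^{(1-\delta)/d}I_i(e^{-\omega}).$$
Equation (3.3) and the comparison rule turn this into
$$e^{-2\omega}\chi^{1/d}\hat L\le L/\zeta_v\le e^{2\omega}\big(\chi^{1/d}\hat L\big)^{1-\delta}\hat L^{\delta}.$$
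Take the supremum over $\chi$ and use (3.2). ∎

## 4. The local scale from the equation of state

### 4.1 A single brane

Define
$$X=\frac{d\phi}{d\ln a},\qquad P=\frac{f\phi'}{a^n}=\rho X,\qquad u=C+(d-|X|^2)\rho .$$
Up to normalization, $X$ and $C/\rho$ are the phase variables of Ref. [8].

By the third equation in (2.1), $\rho$ grows from zero as one leaves the horizon, and so $a'>0$. The remaining equations become
$$D_\rho P=\nabla W,\qquad \partial_\rho\phi=-\frac Xu,\qquad\partial_\rho\ln a=-\frac1u,\qquad\partial_\rho\ln f=\frac{C}{\rho u}. \tag{4.1}$$
Regularity requires $P=0$ at $\rho=0$. The first equation then gives
$$|X|\le\frac1\rho\int_0^\rho|\nabla W|\,d\rho'\le\sqrt\delta , \tag{4.2}$$
so that $C+d_*\rho\le u\le C+d\cdot\rho$. In particular, the boundary is at $\rho=\infty$.

If $u$ were $C+b_0\rho$ with $b_0$ constant, the last equation in (4.1) with $f(\infty)=1$ would give $f/h=b_0\rho/C$. A larger $u$ gives a larger $f$. Therefore
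$$b:=\frac{d\ln h}{d\ln a}=\frac{Cf}{\rho h}\in[d_*,d],\qquad \frac Ch=C+b\rho . \tag{4.3}$$
Since $\zeta=h/(Ca^n)$,
$$\frac{d\ln\zeta}{d\ln h}=1-\frac nb\in\Big[\frac{1-\delta}{d-\delta},\frac1d\Big],\qquad-\frac{d\ln g}{d\ln h}=\frac\sigma b . \tag{4.4}$$
Proposition 1 thus applies with $\omega=\kappa-\ln(1-\delta)$.

Finally, equating $\rho'=-ua'/a$ with the third equation in (2.1) gives $a^{2d}=e^{2W}f/(\rho u)$. With (4.3) this reads
$$\Big(\frac{Ca^d}{h}\Big)^2=e^{2W}\,b\,\frac{C+b\rho}{u}. \tag{4.5}$$
Up to bounded factors, $a$ is fixed by $C/h$ and $W$. It remains to control how $W$ differs between branes.

### 4.2 Comparing two branes

**Proposition 2.** *Under (i) and (ii),*
$$|\xi(\rho;C)|\le\frac1{(1-\beta)\,d_*}\sqrt{\frac{A_0\,\delta}{2C\rho}} . \tag{4.6}$$

*Proof.* Write $\partial_\rho\phi=-P/Q$, where $Q=\rho u=C\rho+d\cdot\rho^2-|P|^2$. Put $\Pi=D_CP$, and let a dot denote $D_\rho$. Differentiating with respect to $C$ gives
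$$\dot\xi=-A\Pi+Y,\qquad A=\frac1Q\Big(1+\frac{2P\otimes P}{Q}\Big),\qquad Y=\frac X{u^2}.$$
From $Q\ge d_*\rho^2$ and $|P|^2/Q\le\delta/d_*$ we obtain
$$1/Q\le A\le A_0/\rho^2 . \tag{4.7}$$
Differentiating $\dot P=\nabla W$ and commuting the covariant derivatives gives
$$\xi\cdot\dot\Pi=\nabla^2W(\xi,\xi)+\frac{\xi\cdot\mathrm{Riem}(\xi,P)P}{Q}\le\Big(\mu+\frac{\mathcal K\delta}{d_*}\Big)|\xi|^2=\frac{\beta}{4A_0}|\xi|^2 .$$
Combining the two equations,
$$\partial_\rho(\xi\cdot\Pi)\le\frac\beta{4A_0}|\xi|^2-\dot\xi\cdot A^{-1}\dot\xi+Y\cdot A^{-1}\dot\xi . \tag{4.8}$$

We integrate this over $\rho$. At the horizon $\Pi=0$. At large $\rho$, (4.7) implies
$$|\xi\cdot\Pi|/\rho\le\text{const}\,\big(\rho|\dot\xi|+1/\rho\big)|\xi| ,$$
which is integrable by (2.4). Hence $\xi\cdot\Pi\to0$ along a sequence $\rho\to\infty$, and there is no boundary term.

Introduce the norm $\|V\|^2=\int_0^\infty V\cdot A^{-1}V\,d\rho$. Hardy's inequality and (4.7) give
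$$\int_0^\infty|\xi|^2d\rho\le4\int_0^\infty\rho^2|\dot\xi|^2d\rho\le4A_0\|\dot\xi\|^2 .$$
The integral of (4.8) now yields $(1-\beta)\|\dot\xi\|\le\|Y\|$. The source obeys
$$\|Y\|^2\le\int_0^\infty\frac{\delta\,\rho\,d\rho}{(C+d_*\rho)^3}=\frac{\delta}{2d_*^2C}.$$
By Cauchy-Schwarz and (4.7), $|\xi(\rho)|\le\int_\rho^\infty|\dot\xi|\,d\rho'\le\|\dot\xi\|\sqrt{A_0/\rho}$. This proves (4.6). ∎

### 4.3 Proof of the theorem

Let $\bar C=\gamma^2C$, and mark horizon quantities of the brane $\bar C$ by a bar. This brane has temperature $T_\gamma$. Equations (2.3) and (4.5) give
$$4\pi T_\gamma\zeta_v=\Big(\frac{\bar a}{a_v}\Big)^n,\qquad\Big(\frac{a_v}{\bar a}\Big)^{2d}=e^{2(W_v-\bar W)}\cdot\frac{b_v}{\bar b}\cdot\frac{C+b_v\rho_v}{u_v}. \tag{4.9}$$
Each of the last two factors lies between $d_*/d$ and $d/d_*$.

To bound $W_v-\bar W$ for $\gamma>1$, we join the two points in field space along the path
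$$(\rho_v;C)\to(\rho_v;\bar C)\to(0;\bar C).$$
By (4.3), $\bar C-C=b_v\rho_v$. Hence
$$\int_C^{\bar C}\frac{dC'}{\sqrt{C'\rho_v}}\le2\sqrt{\frac{\bar C-C}{\rho_v}}\le2\sqrt d .$$
This is where the dependence on $\gamma$ cancels. Since $2dA_0\le12$, Proposition 2 bounds the length of the first leg by $\sqrt{12\delta}/[(1-\beta)d_*]$. By (4.1), the second leg has length at most
$$\int_0^{\rho_v}\frac{\sqrt\delta\,d\rho}{\bar C+d_*\rho}\le\frac{\sqrt\delta}{d_*}\ln2 .$$
The change in $W$ is at most $\sqrt\delta$ times the total length. Using $\ln(d/d_*)\le\delta/d_*$ and $n\le d_*$, we find
$$\big|\ln(4\pi T_\gamma\zeta_v)\big|\le\frac nd\,\frac\delta{d_*}\Big[1+\ln2+\frac{\sqrt{12}}{1-\beta}\Big]\le\frac{6\,\delta}{d\,(1-\beta)}. \tag{4.10}$$
Adding the bound of Proposition 1, and using $\delta\le-\ln(1-\delta)$, proves (2.5).

Now assume the additional conditions and let $\gamma\to\infty$. By (4.2), $X\to0$ uniformly on the hot brane, and also in the region $\rho\ge\rho_v$ of the original one. The argument for (4.3) uses only values of $X$ closer to the boundary, so $b\to d$ in both places. The last two factors in (4.9) therefore tend to one.

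The path has bounded length, and $|\nabla W|\to0$ uniformly along it. Thus $W_v-\bar W\to0$ and $4\pi T_\gamma\zeta_v\to1$. Finally, Proposition 1 involves only the region $\rho\ge\rho_v$, where (3.4) holds with constants $\delta,\omega$ tending to zero. Hence $\mathcal R\to0$. ∎

## 5. Non-conformal theories

### 5.1 The scaling exponent and the speed of sound

Since $w=Ts$, one has $d\ln T/d\ln w=c_s^2/(1+c_s^2)$. The theorem can therefore be written as
$$\ln\frac{4\pi TL_s}{\ell_d(v,\theta)}=-\int_w^{\gamma^2w}\frac{c_s^2}{1+c_s^2}\,\frac{dw'}{w'}+\mathcal R . \tag{5.1}$$
The wind samples the speed of sound at all enthalpies between $w$ and $\gamma^2w$.

**Corollary.** *Under (i)–(iii), the exponent $\nu:=-\lim_{\gamma\to\infty}\ln L_s/\ln\gamma^2$ exists if and only if $\ln T/\ln w$ converges as $w\to\infty$. In that case*
$$\nu=\lim_{w\to\infty}\frac{\ln T}{\ln w},\qquad\frac{1-\delta}{d-\delta}\le\nu\le\frac1d ,$$
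*independently of the angle and of the plasma temperature. If $c_s\to c_\infty$ at high temperature, then $\nu=c_\infty^2/(1+c_\infty^2)$.*

*Proof.* Divide (5.1) by $\ln\gamma^2$ and use the bounds on $\mathcal R$ and $\ell_d$. The inequalities follow from (4.4), because $L_s/\zeta_v$ is bounded above and below. ∎

For $d=4$ this gives
$$4\nu=1-\tfrac34(1-3c_\infty^2)-\tfrac3{16}(1-3c_\infty^2)^2-\cdots .$$
This establishes (1.1), and its nonlinear form in [4], with $c_s=c_\infty$. It also shows that the inequality $\nu\le1/d$, observed in the examples of [3], holds throughout the class.

One cannot use the speed of sound of the plasma itself. Take $d=4$, one scalar with $G_{11}=1$, $g=a^{-2}$, and a potential of the type studied in [9]:
$$e^{2W}\propto\cosh(2\sqrt\delta\,\phi),\qquad0<\delta\le1/3 .$$
Here $\mu=2\delta$ and $\beta\le104/121$, so our conditions hold for all $\phi$. The asymptotically AdS branes have $\nu=1/4$ exactly. Yet $1-3c_s^2>0$ at high but finite temperature, by Eq. (5.2) below. With that value of $c_s$, (1.1) is wrong at first order, in line with the infrared insensitivity seen in [5].

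### 5.2 D$p$-branes and the Klebanov-Tseytlin geometry

For linear $W$, the branes of Ref. [10] have constant $X=\nabla W$ and
$$\phi=\phi_0-\frac{X}{d_*}\ln(C+d_*\rho),\qquad b=d_* .$$
Condition (2.4) holds, and (4.9) gives $4\pi T_\gamma\zeta_v=1$ exactly. The D$p$-branes with $1\le p\le4$ reduce to this case [11], with $d=p+1$ and $\delta=(p-3)^2/(9-p)$. Then
$$\nu=\frac{1-\delta}{d-\delta}=\frac{5-p}{2(7-p)},$$
in agreement with [3]. These branes saturate the lower bound in the corollary.

The cascading plasma gives a check without power laws. It has $w\propto T^4\ln^2T$ at high temperature [12], so (1.2) predicts
$$L_s\propto\sqrt{\frac{\ln\gamma}{\gamma}}\qquad(\gamma\to\infty).$$

We can confirm this directly from the ten-dimensional solution. Near the boundary $y\to0$, the dilaton tends to a constant and, up to power corrections [13],
$$g\propto\frac1{y^2\sqrt H},\qquad dz=\sqrt H\,dy,\qquad h\propto y^4,\qquad H=H_0-H_1\ln y ,$$
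with $H_1>0$. Thus $\zeta=y\sqrt H/4$, and Proposition 1 gives $L_s/(\ell_4\zeta_v)\to1$. This is the predicted behavior. The slope of $\zeta$ is
$$\frac{d\ln\zeta}{d\ln h}=\frac14\Big(1-\frac{H_1}{2H}\Big).$$
Freezing $H$ at its value at the thermal scale reproduces the first-order result $(1-\delta_{\rm cascade})/4$ of [3]. The strict exponent is $1/4$, with a logarithmic enhancement.

### 5.3 The local exponent for a relevant deformation

One might try to save (1.1) by applying it to
$$\nu_{\rm loc}:=-\partial\ln L_s/\partial\ln\gamma^2 ,$$
with $c_s$ evaluated at $T_\gamma$. This amounts to neglecting the derivative of $\mathcal R$ in (5.1). A leading-order calculation shows that it cannot be neglected.

Take $d=4$, $\theta=\pi/2$, $g=a^{-2}$ and one scalar dual to an operator of dimension $2<\Delta<4$. With $j=1-\Delta/4$,
$$W=W_0+2j(1-j)\phi^2+O(\phi^4),\qquad\phi\simeq J(4\rho)^{-j}\quad(\rho\to\infty).$$
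At large $\gamma$ we expand to second order in $\phi_v=J(\gamma^2C)^{-j}$. Corrections of order $\gamma^{-2}$ are smaller, because $j<1/2$.

**The hot brane.** The linearized solution of (4.1) is $\phi=\bar\phi\;{}_2F_1(j,1-j;1;-4\rho/\bar C)$. Matching its fall-off gives $\bar\phi=\phi_v\,\Gamma(1-j)^2/\Gamma(1-2j)$. The speed of sound to this order is known [14]. In our normalization,
$$1-3c_s^2(T_\gamma)=\frac{16}{\pi}\,j(1-2j)\tan(\pi j)\,\bar\phi^{\,2}. \tag{5.2}$$

**The original brane.** For $\rho\gg C$, Eqs. (4.1) and (4.3) give $X=4j\phi$ and $b=4-16j^2\phi^2/(1+2j)$. Substituting in (4.5), and writing $x=\gamma^2h$,
$$a\propto h^{1/4}(1+\varepsilon x^{2j}),\qquad\varepsilon=\frac{j\,\phi_v^2}{2(1+2j)} .$$

**The string.** Use the coordinate $y=x+4\varepsilon x^{1+2j}(1-x)$, in which $g^2k\propto(1-y)/y$. Integrating $dz=dh/(Ca^3)$ gives
$$z\propto\gamma^{-1/2}\Big[y^{1/4}-\varepsilon\,\frac{4+8j}{1+8j}\,y^{1/4+2j}+\varepsilon\,y^{5/4+2j}\Big],$$
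and the separation is
$$L=2\int_0^{y_c}\sqrt{\frac{y(1-y_c)}{y_c-y}}\;\frac{dz}{dy}\,dy .$$
A term $y^\lambda$ in $z$ contributes $2\sqrt{\pi(1-y_c)}\,y_c^\lambda\,\mathcal G(\lambda)$, where $\mathcal G(\lambda)=\Gamma(\lambda+\frac12)/\Gamma(\lambda)$. The unperturbed maximum is at $y_c=1/3$, and its displacement does not matter at first order. Hence
$$L_s\propto\gamma^{-1/2}\Big[1-\varepsilon\,3^{-2j}\,\frac{9+16j}{3(1+8j)}\,\frac{\mathcal G(\frac14+2j)}{\mathcal G(\frac14)}\Big].$$

Since $\varepsilon\propto\gamma^{-4j}$, differentiating and using (5.2) gives, to this order,
$$4\nu_{\rm loc}=1-K(\Delta)\,\big[1-3c_s^2(T_\gamma)\big], \tag{5.3}$$
$$K(\Delta)=\frac{9+16j}{12(1+8j)}\;\frac{\pi j\cot\pi j}{3^{2j}(1-4j^2)}\;\frac{\Gamma(1-2j)^2}{\Gamma(1-j)^4}\;\frac{\mathcal G(\frac14+2j)}{\mathcal G(\frac14)} .$$
In the marginal limit $\Delta\to4$ one finds $K\to3/4$, the value seen in the logarithmically running cascade. For $\Delta=3$, however,
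$$K(3)=\frac{13\pi^2\,\Gamma(1/4)^2}{324\sqrt3\;\Gamma(3/4)^6}\approx0.67 .$$
The local coefficient is thus not universal. Comparing with (5.1),
$$\mathcal R=\frac{3/4-K}{8j}\,\big[1-3c_s^2(T_\gamma)\big],$$
so a remainder of first order in $|\nabla W|^2$, as allowed by (2.5), does occur.

## 6. Discussion

We have shown that a dipole in a wind is screened on the thermal scale of a static plasma with $\gamma^2$ times the enthalpy. For a power-law equation of state this is the boosted energy density rule of [1,3]. In general there need not be a single power, but (1.2) still holds, and it holds at all velocities.

Uniformity in $\gamma$ matters even for nearly conformal theories. A direct expansion around AdS produces terms $(\delta\ln\gamma)^N$, which become large in a fast wind. Equation (1.2) collects them in $T_\gamma$ and leaves a relative error $O(\delta+\kappa)$. We have not tried to optimize the numerical constants in (2.5).

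The proof covers neutral, isotropic plasmas with two-derivative duals, and takes the family of black branes as given. It excludes operators that saturate the Breitenlohner-Freedman bound, and branches on which $|\nabla W|$ reaches one. At finite chemical potential $h'/a^n$ is no longer constant, so the comparison in Sec. 4 would need a new argument.

QCD lies outside this class, and any application to it is a model assumption. In such a model, (5.1) requires only the lattice equation of state between $T$ and $T_\gamma$. It predicts that the departure from conformal scaling weakens as the pair moves faster, because the speed of sound at $T_\gamma$ approaches its conformal value.
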